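\documentclass[reqno]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fn}{\mathring{f}}
\newcommand{\uno}{\mathring{u}_1}
\newcommand{\unt}{\mathring{u}_2}
\newcommand{\Pn}{\mathring{P}}
\newcommand{\Rn}{\mathring{R}}
\newcommand{\uh}{u_{\mathrm{hom}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Short Proof for the VKG System]%
{A Short Proof of Existence and Continuation of Classical Solutions
of the Relativistic Vlasov-Klein-Gordon System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relativistic Vlasov-Klein-Gordon system describes collisionless particles
which interact through a massive scalar field. Kunzinger, Rein, Steinbauer, and
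Teschl showed that it has unique local classical solutions, which persist as
long as the particle momenta stay bounded. We give a short, elementary proof of
these results under the original hypotheses. It rests on one lemma about first
derivatives of integrals over the light cone, and it needs neither a
cancellation property of singular kernels nor the convergence of derivatives of
the approximating densities. Global existence in one dimension follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many models of kinetic theory couple a transport equation for a density of
particles to an equation for the field which these particles generate. If the
field equation is elliptic, as for the Vlasov-Poisson system, the potential is
almost two derivatives smoother than its source, and classical solutions are
readily constructed. The wave equation in three dimensions offers no such gain
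in the supremum norm. The missing regularity must then be recovered from the
fact that the particles are slower than light.

We address this issue for the relativistic Vlasov-Klein-Gordon system
\begin{equation}\label{vl}
\pa_t f+\hat v\cdot\pa_x f-\pa_x u\cdot\pa_v f=0,
\end{equation}
\begin{equation}\label{kg}
\pa_t^2u-\Delta u+u=-\rho,\qquad \rho(t,x)=\int f(t,x,v)\,dv.
\end{equation}
The unknowns are the phase space density $f=f(t,x,v)$ and the scalar field
$u=u(t,x)$, where $t\ge0$ and $x,v\in\R^3$. The velocity belonging to the
momentum $v$ is $\hat v=v/\sqrt{1+|v|^2}$, and we prescribe
\begin{equation}\label{id}
f(0)=\fn,\quad u(0)=\uno,\quad \pa_tu(0)=\unt .
\end{equation}

Kunzinger, Rein, Steinbauer, and Teschl constructed weak solutions of this
system in \cite{KRST1}. In \cite{KRST2} they proved that classical solutions
exist locally, are unique, and can be continued while the momenta remain
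bounded. Their proof adapts that of Glassey and Strauss \cite{GS} for the
Vlasov-Maxwell system. The latter result, which also enters the recent preprint
\cite{O} on global existence, was reproved with Fourier methods by Klainerman
and Staffilani \cite{KS} and simplified by Bouchut, Golse, and Pallard
\cite{BGP}, cf.\ also \cite{P}.

Two steps account for most of the work in \cite{KRST2}. The first is a
representation of the second derivatives of the field. It contains a
non-integrable kernel whose spherical mean must be shown to vanish. This is done
by explicit integration in \cite{GS,KRST2}, and by means of residues of
homogeneous distributions in \cite{BGP}. The second step is the convergence of
the derivatives of the iterates, for which \cite{KRST2} needs a separate
analysis of their moduli of continuity. This step is not treated in \cite{BGP},
where a given solution is estimated.

The purpose of the present note is to remove both steps. The first derivatives
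of the field are integrals over the backward light cone. When differentiating
them again we let the derivative fall on $f$ within distance $\eps$ of the
vertex, and we integrate by parts only on the rest of the cone. No singular
integral arises, and the critical term is bounded by
\[
C\eps\,\|\pa_{(t,x)}f\|_\infty+C\big(1+\log(1/\eps)\big)\|f\|_\infty .
\]
One choice of $\eps$ gives the usual logarithmic bound. But the estimate is
linear, so it also applies to the difference of two iterates. With another
choice of $\eps$ it then shows that the fields converge in $\CC^2$, although the
derivatives of the densities are only known to be bounded. In addition, we treat
the mass term as a source, which avoids Bessel functions, and we cut off large
momenta in $\rho$. The cut-off system has a global solution. This yields local
existence and continuation together, without restarting the iteration at a later
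time.

The tools are classical. The decomposition of derivatives along the particle
direction and the light cone, and the use of a logarithmic estimate for such
systems, are due to \cite{GS}. From \cite{BGP}, the work closest to ours, we
take the idea of recording only the homogeneity of the kernels and of iterating
a first order formula. Differentiating the source near a singularity and the
kernel away from it is familiar from potential theory, cf.\ \cite{BKM}. As noted
in \cite{BGP}, Glassey and Schaeffer \cite{GSch} also use, in two dimensions,
that the critical kernel is a derivative instead of computing its mean. Momentum
cut-offs are common too, cf.\ \cite{BGP,W}. Our contribution is to combine these
tools so that the two steps above are not needed.

Section~\ref{estimates} contains the lemma on cone integrals and the resulting
field estimates. Local existence and the continuation criterion,
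Thms~\ref{locsol} and~\ref{contcrit}, are proved in Section~\ref{secex}, and the
one-dimensional result of \cite{KRST2} is recovered in Section~\ref{1d}. An
appendix records what we need about characteristics. Apart from calculus and
ordinary differential equations, the proofs use only the solution formulas for
the linear wave equation.

\section{A-priori estimates}\label{estimates}

We fix data $\fn\in\CC^1_c(\R^6)$, $\uno\in\CC^3_b(\R^3)$,
$\unt\in\CC^2_b(\R^3)$. Here $c$ indicates compact support, and $b$ means that
all derivatives up to the given order are bounded. We write $z=(x,v)$ and
\[
S=\pa_t+\hat v\cdot\pa_x ,
\]
and each of $D,D'$ stands for any one of
$\pa_t,\pa_{x_1},\pa_{x_2},\pa_{x_3}$.

Let $0<T\le L<\infty$. In this section functions are defined for $0\le t\le T$
and all $x,v$. They are measured on the truncated cones
\[
K_t=\{(s,x)\mid 0\le s\le t,\ |x|\le L-s\},\qquad 0\le t\le T,
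\]
by the quantities
\[
|g|_t=\sup_{K_t\times\R^3}|g|,\qquad
|u|_{j,t}=\sum_{|\alpha|\le j}|\pa_{(t,x)}^\alpha u|_t ,
\]
which increase with $t$. Note that $|u|_{j,t}$ is finite for every $u\in\CC^j$.
Constants $C$ may depend on $T$, the data, and the kernels and the cut-off
introduced below, but never on $L$. Constants $C_M$ depend in addition on a
number $M>0$.

By a {\em kernel of order} $m\in\{1,2\}$ we mean a smooth function $k(y,v)$ on
$(\R^3\setminus\{0\})\times\R^3$ which is positively homogeneous of degree $-m$
in $y$ and vanishes for $v$ outside a fixed ball. With it we associate the cone
integral and the boundary term
\begin{align*}
I_kg(t,x)&=\int_{|y|\le t}\int k(y,v)\,g(t-|y|,x+y,v)\,dv\,dy\\
&=\int_0^t r^{2-m}\int_{|\om|=1}\int
   k(\om,v)\,g(t-r,x+r\om,v)\,dv\,d\om\,dr,\\
B_kg(t,x)&=t^{2-m}\int_{|\om|=1}\int k(\om,v)\,g(0,x+t\om,v)\,dv\,d\om .
\end{align*}
If $(t,x)\in K_T$, then $(t-r,x+r\om)\in K_{t-r}$, and hence
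\begin{equation}\label{basic}
|I_kg|_t\le C\int_0^t|g|_s\,ds,\qquad |B_kg|_t\le C|g|_0 .
\end{equation}
For $g\in\CC^1$ the functions $I_kg$ and $B_kg$ are $\CC^1$, and
\begin{equation}\label{diff}
\pa_{x_j}I_kg=I_k\pa_{x_j}g,\qquad \pa_tI_kg=I_k\pa_tg+B_kg .
\end{equation}
The next lemma improves on this if $g$ solves a transport equation.

\begin{lemma}\label{cone} (Derivatives of cone integrals)\\
Let $g$ and $G=(G_1,G_2,G_3)$ be $\CC^1$, let $h$ be continuous, and suppose
that
\[
Sg=\dv_vG+h .
\]
\begin{itemize}
\item[(i)] If $k$ has order $1$, there are kernels $a$ of order $2$ and
$b_j,c,d$ of order $1$, determined by $k$ and $D$, such that
\begin{equation}\label{rep}
DI_kg=I_ag+\sum_jI_{b_j}G_j+I_ch+B_dg .
\end{equation}
In particular, by \eqref{basic},
\[
|DI_kg|_t\le C\Big(|g|_t+|G|_t+\int_0^t|h|_s\,ds\Big).
\]
\item[(ii)] If $k$ has order $2$, then for $0<\eps\le1$, with $C$ independent
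of $\eps$,
\[
|DI_kg|_t\le C\Big(\eps|Dg|_t+\big(1+\log(1/\eps)\big)|g|_t
+|G|_t+\int_0^t|h|_s\,ds\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be the order of $k$. Fix $(t,x)$, and put $\om=y/|y|$ and
$[g](y,v)=g(t-|y|,x+y,v)$. The chain rule gives
$\pa_y[g]=[\pa_xg]-\om[\pa_tg]$, whence
\[
[\pa_tg]=\frac{[Sg]-\hat v\cdot\pa_y[g]}{1+\om\cdot\hat v},\qquad
[\pa_xg]=\pa_y[g]+\om[\pa_tg].
\]
The denominator is positive because $|\hat v|<1$. Thus
\[
k[Dg]=c[Sg]+\beta\cdot\pa_y[g],
\]
where $c$ and the components of $\beta$ are kernels of order $m$. Let
$a=-\dv_y\beta$ and $b=-\pa_vc$. For $0<\eps<t$, integration by parts in $y$
and $v$ yields
\begin{equation}\label{shell}
\begin{split}
\int_{\eps\le|y|\le t}\int k[Dg]\,dv\,dy
={}&\int_{\eps\le|y|\le t}\int\big(a[g]+b\cdot[G]+c[h]\big)\,dv\,dy\\
&+B_{\om\cdot\beta}\,g-\int_{|y|=\eps}\int\om\cdot\beta\,[g]\,dv\,dS_y .
\end{split}
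\end{equation}
If $m=1$, the last term is $O(\eps)$. We let $\eps\to0$ and use \eqref{diff} to
obtain \eqref{rep}, with $d=\om\cdot\beta$ for $D=\pa_{x_j}$ and
$d=\om\cdot\beta+k$ for $D=\pa_t$.

Now let $m=2$. The right hand side in (ii) increases with $t$, so by
\eqref{basic} and \eqref{diff} it suffices to bound $I_kDg(t,x)$ for
$(t,x)\in K_T$. The region $|y|\le\min(\eps,t)$ contributes at most
$C\eps|Dg|_t$. If $t>\eps$, the remainder is \eqref{shell}. There $a$ is
homogeneous of degree $-3$ in $y$ and contributes at most $C\log(t/\eps)|g|_t$.
The terms containing $b$ and $c$ are bounded by $C\int_0^t(|G|_s+|h|_s)\,ds$,
and the two surface terms by $C|g|_t$.
\end{proof}

We now turn the system into a fixed point problem. Let $\uh$ solve the
homogeneous {\em wave} equation with data $\uno,\unt$. By Kirchhoff's formula,
$\uh\in\CC^2_b([0,T]\times\R^3)$. For continuous $q=q(t,x)$ let
\begin{equation}\label{W}
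Wq(t,x)=\frac1{4\pi}\int_0^t\int_{|\om|=1}(t-s)\,q(s,x+(t-s)\om)\,d\om\,ds .
\end{equation}
This is the convolution of $q$, extended by zero to $t<0$, with the forward
fundamental solution of the wave equation, cf.\ \cite[Sect.~6.2]{H}, and
$Wq=O(t^2)$ as $t\to0$. Hence a function $u\in\CC^2$ solves
$\pa_t^2u-\Delta u=q$ with data $\uno,\unt$ iff $u=\uh+Wq$.

For $u\in\CC^2$ let $f_u\in\CC^1$ be the solution of \eqref{vl} with datum
$\fn$, cf.\ Lemma~\ref{vlasov}. Given a cut-off $\chi\in\CC_c^\infty(\R^3)$ we
define
\[
\Phi u=\uh-Wu-W\Big(\int\chi(v)f_u\,dv\Big).
\]
If $\chi(v)=1$ wherever $f_u(t,x,v)\ne0$, then
\begin{equation}\label{equiv}
(f_u,u)\ \text{solves \eqref{vl}--\eqref{id}}
\quad\Longleftrightarrow\quad \Phi u=u .
\end{equation}

\begin{lemma}\label{field} (Estimates on $\Phi$)\\
Let $u,\tilde u\in\CC^2([0,T]\times\R^3)$. Then
$\Phi u\in\CC^2([0,T]\times\R^3)$, and the following holds for $0\le t\le T$.
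\begin{itemize}
\item[(i)] $|\Phi u|_{1,t}\le C+C\int_0^t|u|_{1,s}\,ds$.
\item[(ii)] If $|u|_{1,T}\le M$, then
$|\Phi u|_{2,t}\le C_M+C_M\int_0^t|u|_{2,s}\,ds$.
\item[(iii)] If $|u|_{2,T},|\tilde u|_{2,T}\le M$, then
\begin{align}
|\Phi u-\Phi\tilde u|_{1,t}
&\le C_M\int_0^t|u-\tilde u|_{1,s}\,ds,\label{d1}\\
|\Phi u-\Phi\tilde u|_{2,t}
&\le C_M|u-\tilde u|_{1,t}^{1/2}+C_M\int_0^t|u-\tilde u|_{2,s}\,ds.\label{d2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
For $q=u$ we may differentiate \eqref{W} twice. The integrand vanishes at $s=t$,
so the only boundary contribution is the term $u(t,x)$ in $\pa_t^2Wu$. Therefore
$Wu\in\CC^2$ and
\[
|Wu|_{1,t}\le C\int_0^t|u|_{1,s}\,ds,\qquad
|Wu|_{2,t}\le|u|_t+C\int_0^t|u|_{2,s}\,ds .
\]
Since $W$ is linear, and $|u-\tilde u|_t\le(2M|u-\tilde u|_{1,t})^{1/2}$ in
(iii), the part $\uh-Wu$ of $\Phi u$ satisfies all the assertions.

It remains to consider
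\[
\phi=W\Big(\int\chi f\,dv\Big)=I_kf,\qquad
f=f_u,\quad k(y,v)=\frac{\chi(v)}{4\pi|y|}.
\]
The field $F=\pa_xu$ is $\CC^1$ and independent of $v$, so \eqref{vl} implies
\begin{equation}\label{transport}
Sf=\dv_v(Ff),\qquad S(F_jf)=\dv_v(F_jFf)+f\,SF_j .
\end{equation}
By the first equation and \eqref{rep},
\begin{equation}\label{dphi}
D\phi=I_af+\sum_jI_{b_j}(F_jf)+B_df .
\end{equation}
The right hand side is $\CC^1$, so $\phi\in\CC^2$. The term $B_df$ depends only
on $\fn$, and $|B_df|_{1,t}\le C$. As $|f|\le\|\fn\|_\infty$, part (i) follows
from \eqref{basic}.

For (ii) we apply Lemma~\ref{cone}~(ii) to $I_af$ and Lemma~\ref{cone}~(i) to
$I_{b_j}(F_jf)$, using the two equations \eqref{transport}. Since
$|f\,SF_j|_s\le C|u|_{2,s}$, this gives
\[
|D'D\phi|_t\le C_M\Big(\eps|D'f|_t+1+\log(1/\eps)+\int_0^t|u|_{2,s}\,ds\Big).
\]
We choose $\eps=\exp\big(-\int_0^t|u|_{2,s}\,ds\big)$. Then
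$\eps|D'f|_t\le C_M$ by \eqref{gradf} and, for $D'=\pa_t$, the Vlasov equation.
This proves (ii).

For (iii) let $\delta$ denote the difference between a quantity formed with $u$
and the same quantity formed with $\tilde u$. By \eqref{gradf} and \eqref{vl}
all first derivatives of $f_u$ and $f_{\tilde u}$ are bounded by $C_M$ on
$K_T\times\R^3$. Hence \eqref{difff} implies, for $0\le s\le T$,
\[
|\delta f|_s+|\delta(Ff)|_s+|\delta(F_jFf)|_s\le C_M|\delta u|_{1,s},\qquad
|\delta(f\,SF_j)|_s\le C_M|\delta u|_{2,s}.
\]
The relations $\phi=I_kf$, \eqref{transport}, and \eqref{dphi} are linear in
$f$, $Ff$, $F_jFf$, and $f\,SF_j$. They therefore hold for the differences, and
$B_d\,\delta f=0$. Now \eqref{basic} gives \eqref{d1}, and the same two
applications of Lemma~\ref{cone} as before give
\[
|D'D\,\delta\phi|_t\le C_M\Big(\eps+\big(1+\log(1/\eps)\big)|\delta u|_{1,t}
+\int_0^t|\delta u|_{2,s}\,ds\Big).
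\]
We use $1+\log(1/\eps)\le1/\eps$ and choose $\eps^2=|\delta u|_{1,t}/(2M)\le1$,
or let $\eps\to0$ if $|\delta u|_{1,t}=0$. This proves \eqref{d2}.
\end{proof}

\section{Existence and continuation of classical solutions}\label{secex}

The two theorems of this section are Thms~3.1 and~3.3 of \cite{KRST2}. For
uniqueness we impose no growth or support condition on the solutions.

\begin{theorem}\label{locsol} (Local existence and uniqueness)\\
For any data $\fn\in\CC^1_c(\R^6)$, $\uno\in\CC^3_b(\R^3)$,
$\unt\in\CC^2_b(\R^3)$ there is a $T>0$ such that the problem
\eqref{vl}--\eqref{id} has a solution
\[
f\in\CC^1([0,T[\times\R^6),\qquad u\in\CC^2([0,T[\times\R^3).
\]
Two solutions with this regularity agree as long as both exist. Every such
solution satisfies
\[
f(t,x,v)=0\quad\text{if}\quad |x|\ge\Rn+t\quad\text{or}\quad|v|\ge P_u(t),
\]
where $\Rn$ depends only on $\fn$, and $P_u$ is positive and continuous on
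$[0,T[$.
\end{theorem}

\begin{proof}
By Lemma~\ref{vlasov} any solution satisfies $f=f_u$ and has the stated support
property.

To prove {\em uniqueness}, consider two solutions $(f,u)$, $(\tilde f,\tilde u)$
on a compact interval $[0,T]$, and take $\chi=1$ on a ball containing both
momentum supports. By \eqref{equiv}, $u$ and $\tilde u$ are fixed points of
$\Phi$. But $\Phi$ has at most one fixed point in $\CC^2([0,T]\times\R^3)$,
because \eqref{d1} and Gronwall's lemma give $u=\tilde u$ on $K_T$, and $L$ is
arbitrary.

For {\em existence} we first let $\chi$ be arbitrary and define
$u^{(n)}\in\CC^2([0,\infty[\times\R^3)$ by
\[
u^{(0)}=0,\qquad u^{(n+1)}=\Phi u^{(n)} .
\]
This makes sense since $\Phi u(t)$ depends only on $u$ up to time $t$. In
Steps~1 and~2 the numbers $T\le L$ are arbitrary.

\smallskip\noindent
{\em Step 1} (Bounds on the iterates):\\
Lemma~\ref{field}~(i) and induction give $|u^{(n)}|_{1,t}\le Ce^{Ct}$. Hence
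Lemma~\ref{field}~(ii) applies with $M=Ce^{CT}$, and a second induction gives
$|u^{(n)}|_{2,t}\le C_Me^{C_Mt}$. These bounds depend neither on $n$ nor on $L$.

\smallskip\noindent
{\em Step 2} (Convergence in $\CC^2$):\\
Let $w_n=u^{(n+1)}-u^{(n)}$. By Step~1, \eqref{d1}, and induction,
\[
|w_n|_{1,t}\le C\frac{(Ct)^n}{n!},\qquad\text{so that}\qquad
\sum_{n=0}^\infty|w_n|_{1,T}^{1/2}\le C .
\]
Summing \eqref{d2} over consecutive iterates we find that
$\sigma_N(t)=\sum_{n=0}^N|w_n|_{2,t}$ satisfies
\[
\sigma_N(t)\le C+C\int_0^t\sigma_N(s)\,ds
\]
with $C$ independent of $N$. By Gronwall's lemma, $\sum_n|w_n|_{2,T}<\infty$.
Thus the iterates and their derivatives up to order two converge locally
uniformly on $[0,\infty[\times\R^3$. By \eqref{d1} and Step~1 the limit $u_\chi$
satisfies
\begin{equation}\label{global}
\Phi u_\chi=u_\chi,\qquad
u_\chi\in\CC^2_b([0,T]\times\R^3)\quad\text{for every}\ T<\infty .
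\end{equation}

\smallskip\noindent
{\em Step 3} (Removal of the cut-off):\\
Let $\Pn$ and $P_u$ be as in Lemma~\ref{vlasov}. Take $\chi(v)=1$ for
$|v|\le\Pn+1$, and put $u=u_\chi$. Since $P_u$ is continuous and $P_u(0)=\Pn$,
we have $P_u\le\Pn+1$ on some interval $[0,T]$ with $T>0$. There $(f_u,u)$ is a
solution by \eqref{equiv}.
\end{proof}

The global fixed points \eqref{global} also provide the continuation of a given
solution.

\begin{theorem}\label{contcrit} (Continuation criterion)\\
For a solution $(f,u)$ on $[0,T[$ as in Theorem~\ref{locsol} let
\[
P(t)=\sup\{|v|\mid f(s,x,v)\ne0\ \text{for some}\ 0\le s\le t,\ x\in\R^3\},
\]
where $\sup\emptyset=0$. If $T<\infty$, then boundedness of $P$ on $[0,T[$ is
equivalent to boundedness of $\|\pa_xu(t)\|_\infty$ on $[0,T[$, and either bound
implies that the solution extends beyond $T$. In particular, a maximal solution
which obeys one of these bounds is global.
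\end{theorem}

\begin{proof}
Along a characteristic $|\dot V(s)|\le\|\pa_xu(s)\|_\infty$, so a bound on
$\pa_xu$ gives a bound on $P$. Conversely, let $P\le P^*$ on $[0,T[$, and take
$\chi(v)=1$ for $|v|\le P^*+1$. Then $\Phi u=u$, and the uniqueness of fixed
points shows that $u=u_\chi$ and $f=f_{u_\chi}$ on $[0,T[$. By \eqref{global},
$\pa_xu_\chi$ is bounded on $[0,T+1]\times\R^3$. This proves the bound on
$\pa_xu$. It also shows that the momenta in the support of $f_{u_\chi}$, which
are at most $P^*$ before time $T$, are at most $P^*+1$ up to some time $T'>T$.
By \eqref{equiv}, $(f_{u_\chi},u_\chi)$ is a solution on $[0,T'[$.
\end{proof}

\noindent
{\bf Remark.} The restriction of the equivalence to finite $T$ is tacit in
\cite{KRST2}, and it is necessary even for $f=0$. Indeed, let $w$ be the free
Klein-Gordon field with data $0\ne w(0)\in\CC_c^\infty$, $\pa_tw(0)=0$. As
$t\to\infty$ we have $\|\pa_{x_1}w(t)\|_\infty\to0$ by stationary phase, while
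$\|\pa_{x_1}w(t)\|_2$ has a positive limit by Plancherel's theorem and the
Riemann-Lebesgue lemma. Hence $\|\pa_{x_1}w(t)\|_1\to\infty$. By the uniform
boundedness principle there is a $g\in\CC_b(\R^3)$ for which the free field
$u(t)=w(t)*g$ has unbounded gradient on $[0,\infty[\times\R^3$.

\section{The one-dimensional case}\label{1d}

For $x,v\in\R$ no new representation is required. We regard functions of
$x\in\R$ as functions on $\R^3$ which depend only on $x_1$, a property which
$I_k$, $B_k$, and $W$ preserve. We keep $v\in\R$, read $\hat v$ as
$(\hat v,0,0)$, and put $F=\pa_{x_1}u$. Neither the dimension of $v$ nor compact
support in $x$ was used in Section~\ref{estimates}, and Lemma~\ref{vlasov} holds
for $x,v\in\R$ with the same proof. Thus Section~\ref{secex} applies unchanged.

\begin{theorem}\label{1dglobal} (Global existence in one dimension)\\
For $\fn\in\CC^1_c(\R^2)$, $\uno\in\CC^3_b(\R)$, $\unt\in\CC^2_b(\R)$ the
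conclusions of Theorem~\ref{locsol} hold for the one-dimensional system with
$T=\infty$.
\end{theorem}

\begin{proof}
Suppose that the maximal solution is defined on $[0,T[$ with $T<\infty$. On each
compact subinterval $u$ agrees with some $u_\chi$, so
$Q(t)=\|u(t)\|_\infty+\|\pa_xu(t)\|_\infty$ is locally bounded. D'Alembert's
formula
\[
u(t,x)=\uh(t,x)-\frac12\int_0^t\int_{x-(t-s)}^{x+(t-s)}(u+\rho)(s,y)\,dy\,ds,
\]
the bound $|\rho(s,y)|\le2\|\fn\|_\infty P(s)$, and the characteristic system
give
\[
Q(t)\le C+C\int_0^t\big(Q(s)+P(s)\big)\,ds,\qquad
P(t)\le\Pn+\int_0^tQ(s)\,ds .
\]
By Gronwall's lemma $P$ is bounded on $[0,T[$, which contradicts
Thm.~\ref{contcrit}.
\end{proof}

\appendix
\section{The Vlasov equation in a given field}

The following facts are standard. We use the notation of
Section~\ref{estimates} and choose $\Rn,\Pn>0$ such that $\fn(x,v)=0$ if
$|x|\ge\Rn$ or $|v|\ge\Pn$.

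\begin{lemma}\label{vlasov} (Estimates on $f_u$)\\
For $u\in\CC^2([0,T]\times\R^3)$ equation \eqref{vl} has exactly one $\CC^1$
solution $f_u$ with $f_u(0)=\fn$. It is bounded by $\|\fn\|_\infty$ and vanishes
if
\[
|x|\ge\Rn+t\quad\text{or}\quad
|v|\ge P_u(t):=\Pn+\int_0^t\max_{|y|\le\Rn+s}|\pa_xu(s,y)|\,ds .
\]
If $\tilde u$ is a second $\CC^2$ field, then
\begin{align}
|\pa_zf_u|_t&\le C\exp\Big(\int_0^t|u|_{2,s}\,ds\Big),\label{gradf}\\
|f_u-f_{\tilde u}|_t
&\le|\pa_vf_{\tilde u}|_t\int_0^t|u-\tilde u|_{1,s}\,ds.\label{difff}
\end{align}
\end{lemma}

\begin{proof}
Let $Z(s,t,z)=(X,V)(s,t,z)$ solve
\[
\dot X=\hat V,\qquad \dot V=-\pa_xu(s,X),\qquad Z(t,t,z)=z .
\]
Since $|\dot X|<1$, the position stays in a compact set, on which $\pa_xu$ is
bounded. So $Z$ exists for all $s\in[0,T]$, and it is $\CC^1$ in all variables.
A $\CC^1$ function solves \eqref{vl} iff it is constant along these curves.
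Hence $f_u(t,z)=\fn(Z(0,t,z))$, which gives the bound and the support property.

If $(t,x)\in K_T$, then $(s,X(s,t,z))\in K_s$ for $s\le t$. At such points the
$z$-derivative of the vector field $(\hat v,-\pa_xu)$ has norm at most
$1+|u|_{2,s}$. Gronwall's lemma, applied to the variational equation for
$\pa_zZ$, yields \eqref{gradf}. Finally, \eqref{difff} follows by integrating
\[
(S-\pa_xu\cdot\pa_v)(f_u-f_{\tilde u})
=\pa_x(u-\tilde u)\cdot\pa_vf_{\tilde u}
\]
along $Z$.
\end{proof}

\end{document}
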